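\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\s{\mathfrak s}
\newcommand\n{\mathfrak n}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\vac{\mathbf 1}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sdim}{sdim}

\begin{document}
\title[Minimal $W$-algebras at conformal levels]{Decompositions of minimal $W$-algebras at conformal levels: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se on the decomposition of a simple minimal $W$-algebra over its affine subalgebra at a conformal level. The infinite decomposition of $W_{-8/3}(sl(4),\theta)$ is deduced from the injectivity of a mode of a generating field and a comparison of graded dimensions. No free field realization, character formula for the $W$-algebra, or Knizhnik--Zamolodchikov equation is needed. The finite decompositions follow from a reordering lemma and three Casimir computations. The argument also covers $so(11)$ at level $-4$ and some further orthosymplectic cases.
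\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a basic simple Lie superalgebra $\g$ and an even minimal root $-\theta$. Quantum Hamiltonian reduction attaches to these data, and to a level $k\ne-h^\vee$, a simple vertex algebra $W_k(\g,\theta)$ \cite{KW}. It contains an affine vertex algebra $\mathcal V_k(\g^\natural)$, where $\g^\natural$ is the centralizer of the $sl(2)$-triple of $\theta$. The level is \emph{conformal} if the Sugawara vector of $\mathcal V_k(\g^\natural)$ is the Virasoro vector of $W_k(\g,\theta)$, and \emph{collapsing} if the two algebras are equal. Both kinds of levels were classified in \cite{AKMPP1}. The structure of $W_k(\g,\theta)$ as a $\mathcal V_k(\g^\natural)$-module at non-collapsing conformal levels was then studied in \cite{AKMPP2}. In this paper we reprove the two main results of that work, \cite[Theorems 1.1 and 1.2]{AKMPP2}.

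Suppose first that $\g=sl(m|n)$, so that $h^\vee=m-n$; the case $n=0$ is $\g=sl(m)$. The center of $\g^\natural$ defines a gradation by \emph{charge},
$$W_k(\g,\theta)=\bigoplus_{i\in\Z}W_k(\g,\theta)^{(i)}.$$

\begin{theorem}\label{A}
Let $\g=sl(m|n)$ with $m\ge2$, $n\ge0$, and assume one of the following:
\begin{enumerate}
\item $k=-\frac{h^\vee-1}{2}$ and $h^\vee\notin\{-1,0,1,2,3\}$;
\item $k=-\frac23h^\vee$, $h^\vee\notin\{0,2,3,4,6\}$ and $\g\ne sl(2|1)$;
\item $\g=sl(4)$ and $k=-\frac83$.
\end{enumerate}
Then $\mathcal V_k(\g^\natural)$ is simple. In cases (1) and (2), every $W_k(\g,\theta)^{(i)}$ is an irreducible $\mathcal V_k(\g^\natural)$-module. In case (3), every $W_k(\g,\theta)^{(i)}$ is a direct sum of infinitely many irreducible $\mathcal V_k(\g^\natural)$-modules.
\end{theorem}

The difficult part is (3). In \cite{AKMPP2} it is obtained by identifying $W_{-8/3}(sl(4),\theta)$ with the algebra $\mathcal R^{(3)}$ of \cite{A}. This takes computations in a lattice vertex algebra, a relation in the Zhu algebra, and singular vectors built from screening operators. Later treatments use characters at boundary admissible level \cite{C}, the free field and tensor category theory of $\mathcal R^{(p)}$ \cite{ACGY}, or, most recently, the calculation of a coefficient for a four-point Knizhnik--Zamolodchikov equation \cite[Theorem F]{AMP2}. These later works deal with larger families and also find the multiplicities, which are not part of Theorem \ref{A} and are not computed here.

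Our proof of (3) does not construct the summands. We show that the mode $G_{(-1)}$ of a generator $G$ of charge $\pm1$ is injective. Comparing graded dimensions, we find that the space of affine primary vectors of charge $i$ has a dimension which does not depend on $i$. This dimension is at least $|i|+1$, so it is infinite.

When $\g^\natural$ has trivial center, the relevant gradation is
$$W_k(\g,\theta)=W_k(\g,\theta)^{\bar0}\oplus W_k(\g,\theta)^{\bar1},$$
where the summands have conformal weights in $\Z$ and in $\frac12+\Z$, respectively.

\begin{theorem}\label{B}
Assume one of the following:
\begin{enumerate}
\item $k=-\frac{h^\vee-1}{2}$, and $\g$ is $osp(m|n)$ with $m\ge4$ and $m-n\notin\{1,3,4,5,6,7\}$, or $D(2,1;\frac14)$, or one of $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, or $F(4)$ with $\g^\natural=so(7)$;
\item $k=-\frac23h^\vee$, and $\g=spo(n|m)$ with $n\ge2$ and $n-m\notin\{-2,0,1,2,4\}$.
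\end{enumerate}
Then $\mathcal V_k(\g^\natural)$ is simple, and $W_k(\g,\theta)^{\bar0}$ and $W_k(\g,\theta)^{\bar1}$ are irreducible $\mathcal V_k(\g^\natural)$-modules.
\end{theorem}

Here $osp(m|0)=so(m)$, $spo(n|0)=sp(n)$ and $osp(4|2)=D(2,1;1)$.

For the finite decompositions we keep the basic idea of \cite[Theorems 6.2 and 6.6]{AKMPP2}, also used in \cite{AMP1}: a lowest product of two generators that lies outside $\mathcal V_k(\g^\natural)$ forces a Casimir eigenvalue to be an integer. In \cite{AKMPP2}, Theorem \ref{B} then needs fourteen tensor product computations, and separate arguments for $so(8)$, $D(2,1;1)$ and $D(2,1;\frac14)$. Those arguments rest on the simplicity of an affine $sl(2)$ subalgebra. We prove this simplicity directly, and for the whole orthosymplectic family at once, by counting conformal weights (Lemma \ref{sl2simple}). The three special cases then need no separate treatment.

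\begin{rem}
The two theorems contain every conformal embedding listed in \cite[Theorems 1.1 and 1.2]{AKMPP2}. Read literally, the lists there also admit five families in which there is no conformal embedding, because a level is critical. These are $sl(n+1|n)$ at $k=0$, $sl(n+3|n)$ at $k=-2$, and $osp(n+5|n)$ and $spo(n|n-1)$ at $k=-1$, which are critical for a component of $\g^\natural$, together with $osp(n+1|n)$ at $k=1=-h^\vee$. We have written out these exclusions. On the other hand, Theorem \ref{B} allows all $osp(m|n)$ with $m\ge5$ and $m-n\in\{-1,2,8,11\}$. Among them is $so(11)$ at $k=-4$, which was left open in \cite{AKMPP2}.
\end{rem}

\noindent{\bf Notation.} We work over $\C$. Vertex algebra means vertex superalgebra, and subspaces are graded by parity. For a space $M=\bigoplus_\Delta M_\Delta$ graded by conformal weight we put $\ch M=\sum_\Delta(\dim M_\Delta)q^\Delta$.

\section{Preliminaries}

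\subsection{Simple vertex algebras}
We write $Y(a,z)=\sum_j a_{(j)}z^{-j-1}$. In a vertex algebra with a Virasoro vector $\omega$, the submodules of the adjoint module are the ideals. The following facts are standard (cf.\ \cite[Proposition 11.9]{DL}).

\begin{lemma}\label{simple}
Let $W=\bigoplus_iW^{(i)}$ be a simple vertex algebra graded by an abelian group, with $\omega\in W^{(0)}$.
\begin{enumerate}
\item $Y(a,z)w\ne0$ for all nonzero homogeneous $a,w\in W$.
\item Every nonzero $W^{(i)}$ is an irreducible $W^{(0)}$-module. In particular $W^{(0)}$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
By locality, the vectors killed by $Y(a,z)$ form a submodule. It does not contain $\vac$, so it is zero. For $0\ne w\in W^{(i)}$, the span of all $b_{(j)}w$, $b\in W$, is a submodule \cite[Proposition 4.5.6]{LL}, hence equals $W$. Taking components of degree $i$ gives (2).
\end{proof}

\subsection{Casimir eigenvalues}
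Let $E$ be a finite-dimensional superspace with a nondegenerate even supersymmetric form, and let $N=\sdim E$.

\begin{lemma}\label{osp}
Let $N\ne1$. If a multiple of the Casimir element of $osp(E)$ acts on $E$ by $\delta$, then its eigenvalues on $E\otimes E$ are among
$$0,\qquad 2\delta\pm\frac{2\delta}{N-1}.$$
\end{lemma}

\begin{proof}
The Casimir element for the form $\frac12\mathrm{str}$ acts on $E$ by $N-1$ and on $E\otimes E$ by $2(N-1)+2(P-Q)$. Here $P$ is the graded flip, and $Q$ is the contraction, whose image is the invariant line. The Casimir element kills this line. On the quotient it acts by $2(N-1)+2P$, and $P^2=1$.
\end{proof}

\section{Minimal $W$-algebras at conformal levels}\label{min}

Let $\g=\bigoplus_{j}\g_j$ be the $\frac12\Z$-gradation defined by $\theta$, and normalize the invariant form by $(\theta|\theta)=2$. We abbreviate
$$W=W_k(\g,\theta),\qquad V=\mathcal V_k(\g^\natural),\qquad U=\g_{-1/2}.$$
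The pairs $(\g^\natural,U)$ are tabulated in \cite[Tables 1--3]{KW}. Write $\g^\natural=\bigoplus_\nu\g^\natural_\nu$ as the sum of its center and its simple ideals. Let $C_\nu$ be the Casimir element of $\g^\natural_\nu$ for the restricted form, and let $2h^\vee_\nu$ be its eigenvalue on $\g_\nu^\natural$. We use two structural facts.

\begin{itemize}
\item[(W1)] \cite[Theorem 5.1]{KW} The algebra $W$ is strongly generated by $\omega$, by fields $J^a$ ($a\in\g^\natural$) of conformal weight $1$, and by fields $G^u$ ($u\in U$) of conformal weight $\frac32$. The $J^a$ generate $V$, with $\g^\natural_\nu$ at level $k_\nu=k+\frac12(h^\vee-h^\vee_\nu)$, and
\begin{equation}\label{JG}
[J^a_j,G^u_r]=G^{[a,u]}_{j+r}\qquad(j\in\Z,\ r\in\tfrac12+\Z).
\end{equation}
\item[(W2)] \cite[Theorem 3.3 and Section 4]{AKMPP1} The levels in Theorems \ref{A} and \ref{B} are conformal and non-collapsing. At these levels $k_\nu\ne0$ and $k_\nu+h_\nu^\vee\ne0$ for all $\nu$, the vector $\omega$ is the Sugawara vector of $V$, and $G^u\ne0$ in $W$ for $u\ne0$.
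\end{itemize}
Modes are indexed so that $J^a_j$ and $G^u_r$ lower conformal weight by $j$ and $r$. We often omit the superscripts. From now on $k$ is one of the levels in (W2). Then
\begin{equation}\label{low}
W_0=\C\vac,\qquad W_{1/2}=0,\qquad W_1+W_2\subset V.
\end{equation}

Call a $\g^\natural$-submodule of a $V$-module \emph{primary} if it is killed by all $J_j$ with $j>0$. By the Sugawara formula, $L_0$ acts on a primary subspace as
\begin{equation}\label{Cas}
C=\sum_\nu\frac{C_\nu}{2(k_\nu+h_\nu^\vee)}.
\end{equation}
The span of the $G^u$ is primary, so $C$ acts on $U$ by $\frac32$.

\begin{lemma}\label{order}
Let $Z\subset W$ be a nonzero primary subspace. Let $F_p$ be the span of the vectors
$$J_{j_1}\cdots J_{j_l}\,G_{r_1}\cdots G_{r_t}z\qquad(l\ge0,\ \ j_1,\dots,j_l<0,\ \ 0\le t\le p,\ \ z\in Z),$$
with $F_p=0$ for $p<0$.
\begin{enumerate}
\item Each $F_p$ is a $V$-submodule, $G_rF_p\subset F_{p+1}$, and $W=\bigcup_pF_p$.
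\item Modulo $F_{p-2}$, a permutation of the modes in $G_{r_1}\cdots G_{r_p}z$ changes this vector at most by a sign.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{JG}, the span of the $G_{r_1}\cdots G_{r_t}z$ with $t\le p$ is stable under $J_j$ for $j\ge0$. By the Poincar\'e--Birkhoff--Witt theorem, $F_p$ is therefore stable under all $J_j$. Moving $G_r$ past the $J$'s by \eqref{JG} gives $G_rF_p\subset F_{p+1}$. Thus $\bigcup_pF_p$ is a nonzero ideal, which proves (1).

The bracket $[G^u_r,G^v_s]$ is a combination of modes of the vectors $G^u_{(j)}G^v$, $j\ge0$. These lie in $V$ by \eqref{low}. So the bracket preserves each $F_t$, and (2) follows.
\end{proof}

\section{Some results on affine $sl(2)$}

Let $V^\ell(sl(2))$ be the universal affine vertex algebra of level $\ell$, in the usual normalization, and $V_\ell(sl(2))$ its simple quotient. We quote the following results.

\begin{theorem}\label{quoted}\
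\begin{enumerate}
\item \cite{KW88} For $\ell=1$, resp.\ $\ell=-\frac12$, the maximal ideal of $V^\ell(sl(2))$ is generated by a primary $5$-dimensional irreducible $sl(2)$-module of conformal weight $2$, resp.\ $4$.
\item \cite{FZ,AM} For these two levels, a finite-dimensional irreducible primary subspace of a $V_\ell(sl(2))$-module has dimension at most $2$.
\item \cite{Ma,C} (see \cite[Theorem 2.2 and Remark 2.3]{MY}) At level $-\frac53$, the generalized Verma module induced from any finite-dimensional irreducible $sl(2)$-module is irreducible.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{sl2simple}
Let $\s\cong sl(2)$ be an ideal of $\g^\natural$ of level $\ell\in\{1,-\frac12\}$, and suppose that $U$ is a sum of $2$-dimensional $\s$-modules. Then the fields $J^a$, $a\in\s$, generate the simple vertex algebra $V_\ell(sl(2))$.
\end{lemma}

\begin{proof}
Let $Z\subset W$ be the image of the $5$-dimensional module in Theorem \ref{quoted}(1). It is primary, of conformal weight at most $4$. Suppose that $Z\ne0$, and apply Lemma \ref{order}.

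Let $\epsilon:W\to W_0=\C$ be the projection. By \eqref{low}, $\epsilon J_j=0$ for $j\le0$ and $\epsilon G_r=0$ for $r<\frac32$. Take the least $p$ with $\epsilon(F_p)\ne0$. Then $\epsilon(G_{r_1}\cdots G_{r_p}z)\ne0$ for some monomial. By Lemma \ref{order}(2), any of its modes can be moved to the first place, so every $r_i$ is at least $\frac32$. The sum of the $r_i$ is the conformal weight of $Z$, hence $p\le2$.

With the $r_i$ fixed, we have obtained a nonzero $\s$-invariant functional on $U^{\otimes p}\otimes Z$. This is impossible, since for $p\le2$ the irreducible $\s$-submodules of $U^{\otimes p}$ have dimension at most $3$.
\end{proof}

\section{Semisimplicity of conformal embeddings}

\subsection{The criterion}
In the setting of Theorem \ref{A} we have $U=U^+\oplus U^-$, where $U^\pm$ are dual irreducible $\g^\natural$-modules of charge $\pm1$. In this case put $X=U^+\otimes U^-$ and $W^0=W^{(0)}$. In the setting of Theorem \ref{B} put $X=U\otimes U$ and $W^0=W^{\bar0}$.

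By (W2) and Lemma \ref{simple}(1), all components of the gradation are nonzero. By Lemma \ref{simple}(2), Theorems \ref{A}(1), \ref{A}(2) and \ref{B} will follow once we show that $W^0=V$.

\begin{proposition}\label{criterion}
If $W^0\ne V$, then the $V$-module $W/V$ contains a nonzero primary subspace which is a quotient of $X$ and on which $C$ acts by an integer $\Delta\ge3$. In particular, $\Delta$ is an eigenvalue of $C$ on $X$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{order} to $Z=\C\vac$, so that $F_0=V$. Some monomial $G_{r_1}\cdots G_{r_p}\vac$ of degree zero lies outside $V$. Choose one with $p$ least. Then $p\ge2$ and $F_{p-2}\cap W^0=V$. After reordering, we may assume that the monomial ends in $G^u_rG^v_s\vac$ with $u\otimes v\in X$. This last vector is not in $V$, for otherwise the whole monomial would be in $F_{p-2}$. Hence one of the $\g^\natural$-maps
$$\Phi_{r,s}:X\to W/V,\qquad u\otimes v\mapsto G^u_rG^v_s\vac+V,$$
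is nonzero. The image of such a map has conformal weight $\Delta=-r-s$, an integer which is at least $3$ by \eqref{low}. Choose $\Phi_{r,s}\ne0$ with $\Delta$ least. For $j>0$, \eqref{JG} gives
$$J^a_j\,\Phi_{r,s}(u\otimes v)=\Phi_{r+j,s}([a,u]\otimes v)\pm\Phi_{r,s+j}(u\otimes[a,v])=0.$$
So the image is primary, and $C$ acts on it as $L_0$, that is, by $\Delta$.
\end{proof}

\subsection{The case of nontrivial center}

\begin{proof}[Proof of Theorem \ref{A}(1),(2)]
Here $\g^\natural=gl(m-2|n)$. Since $h^\vee\ne2$, we have $X\cong\C\oplus sl(m-2|n)$. The ideal $sl(m-2|n)$ has $h^\vee_\nu=h^\vee-2$ and $k_\nu=k+1$. So the eigenvalues of $C$ on $X$ are $0$ and
$$\frac{h^\vee-2}{k+h^\vee-1}=
\begin{cases}
2-\dfrac{2}{h^\vee-1}&\text{in case (1)},\\[2ex]
3+\dfrac{3}{h^\vee-3}&\text{in case (2)}.
\end{cases}$$
This is an integer $\ge3$ only for $h^\vee\in\{-1,0\}$ in case (1), and only for $h^\vee\in\{4,6\}$ in case (2). These values are excluded, so $W^0=V$.
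\end{proof}

\subsection{The case of trivial center}

\begin{proof}[Proof of Theorem \ref{B}]
In each of three families we rule out the subspace of Proposition \ref{criterion}. Parity shifts of $U$ do not affect the eigenvalues, and we ignore them.

\smallskip
\noindent\emph{(a) $\g=spo(n|m)$.} Here $\g^\natural=osp(E)$ and $U=E=\C^{m|n-2}$. Lemma \ref{osp}, with $\delta=\frac32$, shows that the nonzero eigenvalues of $C$ on $X$ are among $3\pm3/(m-n+1)$. These are integers only for the excluded values $n-m\in\{-2,0,2,4\}$.

\smallskip
\noindent\emph{(b) $\g=osp(m|n)$ or $D(2,1;\frac14)$.} Here $\g^\natural=\s\oplus osp(E)$ and $U=\C^2\otimes E$, with $\s\cong sl(2)$.

For $osp(m|n)$ we have $E=\C^{m-4|n}$, and $\s$ has level $\ell=k+\frac12(h^\vee-2)=-\frac12$. (If $osp(E)=so(4)$, its two ideals have the same level, so Lemma \ref{osp} still applies below.) For $D(2,1;a)$, in the convention of \cite{AKMPP1}, the two $sl(2)$ ideals have levels $\frac ka-1$ and $-\frac{k}{1+a}-1$ in the usual normalization. With $k=\frac12$ and $a=\frac14$, the first one has level $\ell=1$; we call it $\s$ and take $E=\C^{0|2}$.

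By Lemma \ref{sl2simple}, $W/V$ is a $V_\ell(sl(2))$-module. The irreducible $\s$-submodules of $X$ have dimension $1$ or $3$. By Theorem \ref{quoted}(2), $\s$ therefore acts trivially on the subspace of Proposition \ref{criterion}, and this subspace is a quotient of $E\otimes E$.

Since $C$ acts on $U$ by $\frac32$, its $osp(E)$-part acts on $E$ by
$$\delta=\frac32-\frac{3}{4(\ell+2)},$$
which is $1$ for $\ell=-\frac12$ and $\frac54$ for $\ell=1$. By Lemma \ref{osp}, $\Delta$ would have to be
$$2\pm\frac{2}{m-n-5}\quad\text{for }osp(m|n),\qquad\qquad\frac52\pm\frac56\quad\text{for }D(2,1;\tfrac14).$$
The first expression gives an integer $\ge3$ only for the excluded values $m-n\in\{3,4,6,7\}$. The second never does.

\smallskip
\noindent\emph{(c) The six remaining algebras.} Now $\g^\natural$ is a simple Lie algebra with Weyl vector $\rho$, and $U$ is irreducible. Its highest weight $\lambda$ is orthogonal to all simple roots but one, say $\beta$. Rescale the form on the weights of $\g^\natural$ so that $(\lambda,\beta)=1$. Then $(\lambda,\lambda)=\frac32$ in all six cases, and $t=(\lambda,2\rho)$ is as follows.
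$$\begin{array}{c|cccccc}
\g&G_2&F_4&E_6&E_7&E_8&F(4)\\\hline
\g^\natural&A_1&C_3&A_5&D_6&E_7&B_3\\
\lambda&3\omega_1&\omega_3&\omega_3&\omega_6&\omega_7&\omega_3\\
t&1&6&9&15&27&9
\end{array}$$
Put $c(\mu)=(\mu,\mu+2\rho)$. On a constituent of $X$ of highest weight $\mu$, the element $C$ acts by $\frac32c(\mu)/c(\lambda)$. We have
$$c(\lambda)=t+\tfrac32,\qquad c(2\lambda)=2c(\lambda)+3,\qquad c(2\lambda-\beta)=2c(\lambda)-1.$$
For $\mu=2\lambda$ the eigenvalue is $3+9/(2t+3)$, which is not an integer. Every other $\mu$ lies below the dominant weight $2\lambda-\beta$ in the dominance order. Then $c(\mu)\le c(2\lambda-\beta)$, and the eigenvalue is less than $3$.
\end{proof}

\section{The vertex algebra $W_{-8/3}(sl(4),\theta)$ and proof of Theorem \ref{A}(3)}

In this section $\g=sl(4)$ and $k=-\frac83$. All fields are even, $\g^\natural=gl(2)$, and $\dim U^\pm=2$. The ideal $sl(2)$ has level $-\frac53$.

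On the irreducible $gl(2)$-module of dimension $d+1$ and charge $i$, \eqref{Cas} gives $C=\frac34d(d+2)+\gamma i^2$ for a constant $\gamma$. Since $C=\frac32$ on $U$, we get $\gamma=-\frac34$, that is,
\begin{equation}\label{weight}
C=\tfrac34\bigl(d(d+2)-i^2\bigr).
\end{equation}
By (W1), all conformal weights in $W^{(i)}$ are at least $\frac32|i|$.

\subsection{Complete reducibility}
Let $Z_i$ be the largest primary subspace of $W^{(i)}$, and put $\Pi(q)=\prod_{j\ge1}(1-q^j)^{-4}$.

\begin{lemma}\label{ss}
The $\widehat{gl(2)}$-module $W^{(i)}$ is induced from $Z_i$, and it is a direct sum of irreducible modules. In particular $V$ is simple, and
\begin{equation}\label{char}
\ch W^{(i)}=\Pi(q)\ch Z_i.
\end{equation}
\end{lemma}

\begin{proof}
The space $Z_i$ is a graded direct sum of finite-dimensional irreducible $gl(2)$-modules. Each of them induces an irreducible $\widehat{gl(2)}$-module, by Theorem \ref{quoted}(3) and the irreducibility of Fock modules of nonzero level. Hence the module $M$ induced from $Z_i$ is a direct sum of irreducible modules, and its largest primary subspace is $Z_i$. A nonzero kernel of $M\to W^{(i)}$ would have a primary lowest weight space, and so would meet $Z_i$. Thus the map is injective.

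Let $\n$ be the Lie algebra spanned by the $J_j$ with $j>0$. The graded dual $D$ of $W^{(i)}$ is a right $\n$-module on which $\n$ raises degrees, and $D/D\n$ is the graded dual of $Z_i$. A graded complement of $D\n$ generates $D$, so, coefficientwise,
$$\ch W^{(i)}=\ch D\le\Pi(q)\ch Z_i=\ch M.$$
Thus $M=W^{(i)}$. The summand generated by $\vac$ is $V$.
\end{proof}

\subsection{Injective modes}
The next lemma identifies the lowest weight space of $W^{(i)}$; compare \cite[Lemma 5.1]{AMP2}.

\begin{lemma}\label{lowest}
Let $0\ne u\in U^\pm$ and $x=G^u_{-3/2}$. Then $x^i\vac\ne0$ and $\dim Z_{\pm i}\ge i+1$ for all $i\ge0$.
\end{lemma}

\begin{proof}
We treat the sign $+$; the other is symmetric. There are no vectors of charge $2$ and conformal weight at most $2$, so the modes of the $G^v$, $v\in U^+$, commute. Hence the subspace $Y_i\subset W^{(i)}$ of conformal weight $\frac32i$ is primary, and is a quotient of the irreducible module $S^iU^+$ under
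$$v_1\cdots v_i\mapsto G^{v_1}_{-3/2}\cdots G^{v_i}_{-3/2}\vac.$$
It suffices to show that $Y_i\ne0$. We argue by induction, starting from $Y_0=\C\vac$.

Suppose that $Y_i\ne0$. By Lemma \ref{simple}(1), there is a largest $r$ such that $Y=\sum_{v\in U^+}G^v_rY_i$ is nonzero. By \eqref{JG}, $Y$ is primary. It is a quotient of $U^+\otimes S^iU^+$, so its constituents have charge $i+1$ and $d=i\pm1$. By \eqref{weight}, they have conformal weight $\pm\frac32(i+1)$. The negative value is impossible, so $Y\subset Y_{i+1}$.
\end{proof}

\begin{proposition}\label{inj}
For $0\ne u\in U^\pm$, the operator $x=G^u_{-3/2}=G^u_{(-1)}$ is injective on $W$.
\end{proposition}

\begin{proof}
We use the local nilpotence argument familiar from integrable modules \cite[Lemma 3.4]{K}. Take $u\in U^+$, and let $b\in W$ be homogeneous. By the commutator formula, $(\ad x)^p(b_{(l)})$ is a combination of modes of the vectors
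$$G^u_{(j_1)}\cdots G^u_{(j_p)}b\qquad(j_1,\dots,j_p\ge0).$$
Each factor raises the charge by $1$ and the conformal weight by at most $\frac12$. Since the weights in $W^{(i)}$ are at least $\frac32|i|$, these vectors vanish for large $p$. The identity
$$x^Nb_{(l)}w=\sum_{p}\binom Np\bigl((\ad x)^p(b_{(l)})\bigr)x^{N-p}w$$
now shows that the vectors killed by some power of $x$ form an ideal of $W$. By Lemma \ref{lowest} this ideal does not contain $\vac$, so it is zero. The case $u\in U^-$ is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{A}(3)}
In view of Lemma \ref{ss}, it remains to show that every $Z_i$ is infinite-dimensional. We compare characters as $q\to1$, as one does for quantum dimensions \cite{DJX}.

Proposition \ref{inj} gives injections $W^{(i)}\to W^{(i\pm1)}$ which raise conformal weight by $\frac32$. By \eqref{char},
$$q^{3/2}\,\Pi(q)\ch Z_i\le\Pi(q)\ch Z_{i\pm1}$$
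coefficientwise. All coefficients are nonnegative, so we may evaluate both sides at a real $q\in(0,1)$, with values in $[0,\infty]$. The factor $\Pi(q)$ is finite and positive. Cancel it and let $q\to1$. By monotone convergence,
$$\dim Z_i\le\dim Z_{i\pm1}\qquad(i\in\Z).$$
Hence $\dim Z_i$ does not depend on $i$. By Lemma \ref{lowest} it is at least $|i|+1$ for every $i$, so it is infinite. \qed

\end{document}
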